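\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}
\title{Quantum gloves: Identical Particles and Minimal Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum glove reveals the handedness of its sender however it is
rotated. We show that three identical spinless particles make a
perfect glove, that four make a pure rotationally invariant one, and
that two carry no handedness at all. In $d\ge3$ dimensions the
thresholds are $\lceil d/2\rceil+1$ and $d+1$. We find the least
excitation that a glove needs, for any number of bosons or
distinguishable particles in every such dimension, and for any number
of fermions in three. For the first two kinds of particles we also
find the best success probability at every smaller cost, over all
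interactive protocols with unlimited abstract quantum communication.
\end{abstract}

\maketitle

Alice and Bob work in distant laboratories and want to know whether
they mean the same thing by ``right-handed''. Gisin \cite{Gisin}
explained why abstract bits, abstract qubits and even spins cannot
tell them. He then presented a pair of {\it quantum gloves} that can:
two orthogonal, rotationally invariant states of four particles which
a reflection interchanges. These states come from the work of Collins,
Di\'osi, Gisin, Massar and Popescu \cite{Collins}, who also found a
perfect glove of three particles with nonzero angular momentum. In
both constructions one particle, the nucleus, differs from the others.
Ref.~\cite{Collins} left open whether identical particles alone can
make a perfect glove, and what the optimal way of using them is. It
also expected that the relative position of just two particles would
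give better and better approximate gloves. Here we settle these three
points, with phase-space size as the measure of optimality.

Let us fix the rules. Alice sends a cluster of $N$ spinless particles
in $d\ge3$ dimensions. As in \cite{Collins}, the position of the
cluster as a whole is discarded. A state is thus a function of the
Jacobi vectors $\vec\xi_1,\dots,\vec\xi_{N-1}$, symmetric under
particle exchange for bosons and antisymmetric for fermions. The two
frames differ by an unknown $g\in O(d)$, which acts on the cluster by
a unitary $U(g)$, and Bob must guess $\det g$. If Alice prepares
$\rho$ and Bob measures the effects $(1\pm M)/2$, he succeeds with
probability $(1+\beta)/2$, where
\begin{equation}
\beta=\int dg\,\det g\;\Tr\big[M\,U(g)\rho\,U(g)^\dagger\big]
\label{beta}
\end{equation}
and $dg$ is the normalized Haar measure. We call $\rho$ a {\it glove}
if $\beta=1$ for some $M$. By continuity, Bob is then right for every
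$g$. We call it an {\it invariant glove} if it is also pure and
unchanged by rotations, like the states of \cite{Gisin}.

Among the resources discussed in \cite{Collins} are the number of
particles and the space they occupy. We measure the latter by the
{\it cost} $E=\langle\hat n\rangle$, the mean number of oscillator
quanta. With $\hbar=1$ and momenta $\vec\pi_j$,
\begin{equation}
\hat n=\tfrac12\sum_j\big(\vec\xi_j^{\;2}+\vec\pi_j^{\,2}\big)
-\tfrac12 d(N-1).
\end{equation}
No actual oscillator is assumed. Dilations take gloves to gloves, so
by optimizing the scale one sees that the least cost $E_{\min}$ is the
sharp constant in an uncertainty relation obeyed by all gloves:
\begin{equation}
\Big\langle\sum_j\vec\xi_j^{\;2}\Big\rangle^{1/2}
\Big\langle\sum_j\vec\pi_j^{\,2}\Big\rangle^{1/2}
\ge\tfrac12 d(N-1)+E_{\min}.
\end{equation}
Replacing coordinates by creation operators identifies the level
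$\hat n=n$ with the homogeneous polynomials of degree $n$ in the
$\vec\xi_j$. This respects both $O(d)$ and particle exchange. We write
$\ket{F}$ for the normalized state belonging to the polynomial $F$
\footnote{If $F$ has the lowest degree at which its representation
occurs, then the Laplacian annihilates it, and the wave function of
$\ket{F}$ is just $F$ times the ground-state Gaussian. This is the
case in (\ref{three}) and (\ref{four}).}.

Put $k=\lceil d/2\rceil$. We shall prove that, {\it for
distinguishable particles, bosons and fermions alike, gloves exist if
and only if $N\ge k+1$, invariant gloves exist if and only if
$N\ge d+1$, and $\beta=0$ whenever $N\le k$. For every $N$ at or above
these thresholds the least costs are}
\begin{equation}
\begin{array}{l|cc}
 & \text{glove} & \text{invariant glove}\\ \hline
\text{distinguishable} & d/2 & d/2\\[3pt]
\text{bosons} & \frac{3d}{2}-\lfloor\frac d2\rfloor &
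\frac{3d}{2}-\lfloor\frac d4\rfloor
\end{array}
\label{main}
\end{equation}
The cost for fermions in three dimensions is given in (\ref{fermi}),
and the optimum over interactive protocols in (\ref{trade}).

We begin with the usual tool for a missing reference frame, the
average over the group \cite{BRS,GS}. For an irreducible
representation $\lambda$ of $O(d)$, let $\lambda'=\lambda\otimes\det$.
In three dimensions $\lambda$ and $\lambda'$ have the same angular
momentum $L$ and opposite parities. Let $w_\lambda$ be the weight of
$\rho$ in the sector that transforms as $\lambda$, and let
$n(\lambda)$ be the lowest level containing $\lambda$, with
$n(\lambda)=\infty$ if there is none. Define
\begin{equation}
\Delta=\min_\lambda\,[\,n(\lambda)+n(\lambda')\,].
\label{Delta}
\end{equation}
Equation (\ref{beta}) reads $\beta=\Tr\rho\chi$, where
$\chi=\int dg\,\det g\;U(g)^\dagger MU(g)$. This operator has norm at
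most one and satisfies
\begin{equation}
\chi\,U(g)=\det g\;U(g)\,\chi .
\label{chi}
\end{equation}
Hence it maps the sector $\lambda$ into the sector $\lambda'$, and the
Cauchy--Schwarz inequality gives
\begin{equation}
|\beta|\le\sum_\lambda\sqrt{w_\lambda w_{\lambda'}}
=1-\tfrac12\sum_\lambda
\big(\sqrt{w_\lambda}-\sqrt{w_{\lambda'}}\big)^2 .
\label{CS}
\end{equation}
If $\Delta=\infty$, every product $w_\lambda w_{\lambda'}$ vanishes
and $\beta=0$. If $\beta=1$, then $w_\lambda=w_{\lambda'}$ for all
$\lambda$, so that
$E\ge\sum_\lambda w_\lambda n(\lambda)\ge\Delta/2$.

Conversely, let $\lambda$ attain a finite minimum in (\ref{Delta}),
and pick copies of $\lambda$ and $\lambda'$ in their lowest levels.
There is a unitary $J$ from the first onto the second with
$JU(g)=\det g\,U(g)J$. If $\lambda\not\simeq\lambda'$, put
$\chi=J+J^\dagger$ and let Alice send $(\psi+J\psi)/\sqrt2$, for any
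unit vector $\psi$ in the first copy. If $\lambda\simeq\lambda'$, take
the two copies to coincide. By Schur's lemma the phase of $J$ can be
chosen so that $J^2=1$, and both eigenvalues occur because a
reflection exchanges them. Put $\chi=J$ and let Alice send an
eigenvector with eigenvalue $+1$. In either case the cost is
$\Delta/2$, and by (\ref{chi}) a measurement of $\chi$ yields $\det g$
with certainty. An invariant glove lies in the scalar and pseudoscalar
sectors, $\lambda=1$ and $\lambda=\det$, and the same reasoning
applies to this pair. Thus
\begin{equation}
E_{\min}=\tfrac12\Delta,\qquad
E^{\rm inv}_{\min}=\tfrac12[\,n(1)+n(\det)\,].
\label{half}
\end{equation}

We can evaluate $\Delta$ without listing representations. The
irreducible representations of $O(d)$ are self-dual, so
$\lambda\otimes\mu$ contains $\det$ exactly when $\mu\simeq\lambda'$.
Therefore {\it $\Delta$ is the lowest degree of a nonzero pseudoscalar
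polynomial in two independent copies of the cluster}. One may think of
the copies as the ket and the bra of $\rho$. An invariant glove needs
a pseudoscalar in a single copy.

Let us apply this first to distinguishable particles. By the first
fundamental theorem of invariant theory \cite{Weyl}, a pseudoscalar
polynomial in vectors and tensors is a linear combination of complete
contractions with exactly one Levi-Civita symbol
$\epsilon_{a_1\dots a_d}$. A nonzero pseudoscalar made of vectors
therefore involves at least $d$ different ones and has degree at least
$d$. Whatever the statistics, this gives $\beta=0$ if $2(N-1)<d$, and
excludes invariant gloves if $N-1<d$. Marking the second copy with a
tilde, the determinants
$\det(\xi_1,\dots,\xi_k,\tilde\xi_1,\dots,\tilde\xi_{d-k})$ and
$\det(\xi_1,\dots,\xi_d)$ have degree $d$. This proves the first row
of (\ref{main}). The same obstruction at $d/2$ was recently found for
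computing the sign of a determinant from matrix-vector queries
\cite{Augustino,Childs}. For $d=3$ it shows that {\it two spinless
particles are no better than a coin toss}, however large their angular
momentum \footnote{The contrary expectation in the arXiv version of
\cite{Collins} rests on a rotation-averaged state that retains a
coherence between $L=0$ and $L=1$. By Schur's lemma the average
removes it.}.

Now let the particles be bosons. There is no nucleus to point from,
and the determinants above do not have the required symmetry. Let
$\vec r_i$ be the positions relative to the centroid, and consider the
moments
\begin{equation}
T^{(l)}_{a_1\dots a_l}=\sum_{i=1}^N r_{i,a_1}\cdots r_{i,a_l}.
\end{equation}
In three dimensions, pseudoscalars built from moments are familiar as
measures of the chirality of classical shapes \cite{HKL,Pisanty}. We
need their lowest degree, in any dimension and for several copies.
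Every symmetric polynomial in $N$ vectors is a polynomial in the
components of these power sums \cite{Weyl}. Here $T^{(1)}=0$, so only
ranks $l\ge2$ are needed. By averaging over $O(d)$ with weight
$\det g$, a pseudoscalar can be written as an expression in the
moments that is a pseudoscalar for arbitrary symmetric tensors. Hence
a pseudoscalar of any number of bosonic clusters is a sum of
contractions of their moments with one $\epsilon$.

Draw such a contraction as a graph. Each moment is a vertex, each
contracted pair of moment indices is an edge, and each index
contracted with $\epsilon$ is a leg. Loops and multiple edges are
allowed. There are $d$ legs, so with $e$ edges the degree is $d+2e$.
Suppose that the contraction is nonzero. Since the moments are
symmetric tensors, no vertex has two legs. A connected component with
$v$ vertices thus has at most $v$ legs, and it has at least $v-1$
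edges. So it has at least as many edges as legs, unless it is a tree
with a leg on every vertex, in which case it has one edge fewer. If
there are $\tau$ such trees, then $e\ge d-\tau$ and
\begin{equation}
\text{degree}\ge 3d-2\tau .
\label{trees}
\end{equation}
None of these trees has just one vertex, for that would be $T^{(1)}$.
Hence $\tau\le\lfloor d/2\rfloor$, for any number of clusters. For a
single cluster, the trees with two and three vertices are
\begin{equation}
T^{(2)}_{ai}T^{(2)}_{ib}\quad\text{and}\quad
T^{(2)}_{ai}T^{(3)}_{icj}T^{(2)}_{jb}.
\end{equation}
Both are symmetric in the legs $a,b$ and are annihilated by
$\epsilon$. In that case $\tau\le\lfloor d/4\rfloor$. Together with
(\ref{half}) and $n(1)=0$, this shows that the second row of
(\ref{main}) is a lower bound.

Let us attain the first of these bounds with only $N=k+1$ bosons.
Write $Q=T^{(2)}=\sum_j\xi_j\xi_j^{T}$ and
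$\vec t=\sum_i|\vec r_i|^2\vec r_i$. The commutator
$C=Q\tilde Q-\tilde QQ$ is an antisymmetric matrix of degree four. Put
\begin{equation}
F=\begin{cases}
\epsilon_{a_1\dots a_d}C_{a_1a_2}\cdots C_{a_{d-1}a_d}, & d\text{ even},\\
\epsilon_{a_1\dots a_d}C_{a_1a_2}\cdots C_{a_{d-2}a_{d-1}}t_{a_d},
& d\text{ odd}.
\end{cases}
\label{F}
\end{equation}
Its degree is $3d-2\lfloor d/2\rfloor$, and we must check that
$F\ne0$. On a line, place $k$ particles at $-1$ and one at $k$. Then
$|\vec t\,|=k^3-k>0$, because $k\ge2$. After a small perturbation the
particles span $k$ dimensions and still $\vec t\ne0$. Let
$\vec u_1,\dots,\vec u_d$ be the coordinate axes. Orient the cluster
so that $\vec u_1,\vec u_3,\dots,\vec u_{2k-1}$ are eigenvectors of
$Q$ with eigenvalues $\kappa_1,\dots,\kappa_k>0$, ordered so that
$t_{2k-1}\ne0$. In the second copy take the $j$th Jacobi vector to be
$\vec u_{2j-1}+\vec u_{2j}$ for $j\le\lfloor d/2\rfloor$, and zero
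otherwise. The only nonzero entries of $C$ are then
$C_{2j-1,2j}=-C_{2j,2j-1}=\kappa_j$ for $j\le\lfloor d/2\rfloor$. So
$F$ is a nonzero multiple of the product of these $\kappa_j$, times
$t_d$ if $d$ is odd. Extra particles placed at the centroid change no
moment, so $F\ne0$ for all larger $N$ as well.

In three dimensions the resulting glove is simple. Let
$\vec\nu=(1,i,0)$. Then
\begin{equation}
\ket{G^\pm}=\frac{\ket{\vec\nu\cdot Q\vec\nu}\pm
\ket{\vec t\cdot(Q\vec\nu\times\vec\nu)}}{\sqrt2}
\label{three}
\end{equation}
are {\it perfect gloves of three identical bosons}. The two
polynomials are the top components of $L=2$ multiplets in levels 2 and
5. The second is nonzero because it equals $F/2$ at
$\tilde Q=\nu\nu^T$, while $F$ depends only on the traceless part of
$\tilde Q$ and the rotations of $\nu\nu^T$ span the traceless
symmetric matrices. The cost is $7/2$, and no number of bosons can
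lower it.

For invariant gloves take $N=d+1$, so that the particles form a
simplex. Its oriented volume
$D=\det(\vec r_2-\vec r_1,\dots,\vec r_N-\vec r_1)$ is an
antisymmetric pseudoscalar of degree $d$. We look for an antisymmetric
scalar to go with it. Given a graph $\Gamma$ on the particles, put
\begin{equation}
A=\sum_{\sigma\in S_N}\sgn\,\sigma\prod_{\{i,j\}\in\Gamma}
|\vec r_{\sigma(i)}-\vec r_{\sigma(j)}|^2 .
\label{A}
\end{equation}
The squared edge lengths of simplices fill an open set, so they are
algebraically independent. The coefficient in $A$ of the monomial
belonging to $\Gamma$ is the sum of the signs of the automorphisms of
$\Gamma$. Thus $A\ne0$ if all these automorphisms are even.

For $d=3$ let $\Gamma$ be the path on four vertices, whose reversal
consists of two transpositions. For $d\ge4$ let $\Gamma$ consist of
one isolated vertex, $\lfloor d/4\rfloor-1$ paths on four vertices,
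and one more tree. This tree is a central vertex with arms of lengths
$(2,1)$, $(2,2)$, $(2,2,1)$ or $(2,2,2)$, according as $d$ is $0,1,2$
or $3$ modulo 4. The automorphisms are generated by reversing a
four-vertex path, exchanging two such paths, and exchanging two arms
of length two. All of these are even. In every case $\Gamma$ has
$d-\lfloor d/4\rfloor$ edges, so $DA$ is a nonzero symmetric
pseudoscalar of degree $3d-2\lfloor d/4\rfloor$. Written in terms of
moments, it stays nonzero for all larger $N$, as before. This
completes the proof of (\ref{main}).

The same two polynomials serve both statistics. The states
\begin{equation}
\ket{G^\pm_{\rm B}}=\frac{\ket{1}\pm\ket{DA}}{\sqrt2},\qquad
\ket{G^\pm_{\rm F}}=\frac{\ket{A}\pm\ket{D}}{\sqrt2},
\label{four}
\end{equation}
where $\ket{1}$ is the ground state, are {\it invariant gloves of
$d+1$ identical bosons and of $d+1$ identical fermions}. They have the
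same cost. The fermionic pair is also optimal for this $N$: a
pseudoscalar has degree at least $d$, and an antisymmetric scalar of
lower degree than $A$, multiplied by $D$, would violate the bosonic
bound. For $d=3$ we obtain all the properties of the gloves of
\cite{Gisin} with four particles of a single kind, at cost $9/2$. In
this case $DA$ is a four-point chirality index of the type used for
classical molecules \cite{Osipov,Hattne}.

Let us look more closely at fermions. For $N\ge3$ the product
$V=\prod_{i<j}(|\vec r_i|^2-|\vec r_j|^2)$ is a nonzero antisymmetric
scalar. Multiplication by $V$ shows that every representation
available to bosons is available to fermions, which completes the
proof of the thresholds. The cost, however, now depends on $N$ through
the Pauli principle. Take $d=3$, and let $n_F$ be the lowest level
allowed for $N$ fermions. We claim that {\it for every $N\ge3$}
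\begin{equation}
E_{\min}=n_F+\begin{cases}
3/2, & N=4,10,20,35,\dots,\\
1/2, & \text{otherwise}.
\end{cases}
\label{fermi}
\end{equation}
The exceptions are the closed shells $N=\binom{s+3}{3}$. Inversion
acts on level $n$ as $(-1)^n$, so $n(\lambda)$ and $n(\lambda')$
differ by an odd number. Thus $\Delta$ is odd and at least $2n_F+1$.
Equality holds exactly when the levels $n_F$ and $n_F+1$ share a value
of $L$.

To find such values, we use Slater determinants of sets of $N$
monomials $x^ay^bz^c$. Call a set {\it stable} if it is closed under
deleting a factor, under replacing a factor $z$ by $y$, and under
replacing a factor $y$ by $x$. The first property makes the
determinant translation invariant, because each component of
$\sum_i\nabla_i$ only produces determinants with a zero or a repeated
row. For the same reason, the other two make it a highest weight
vector of $GL(3)$. Its labels are $p=\sum(a-b)$ and $q=\sum(b-c)$,
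summed over the set, and its level contains the whole representation
$(p,q)$. We need three consequences of Elliott's branching rule
\cite{Elliott}. The representation $(p,q)$ contains $L=p+q$. If
$p,q\ge1$, it contains every $L$ from 2 to $p+q$. If $q=0$, it
contains $L=p,p-2,\dots$, down to 1 or 0.

Let $\Sigma_j$ consist of all monomials of degree less than $s$ and
the first $j$ monomials of degree $s$, in the lexicographic order
$x^s,x^{s-1}y,x^{s-1}z,\dots,z^s$. This set is stable, and we denote
its labels by $(p_j,q_j)$. Choose $s\ge1$ and $j\ge1$ so that it has
$N$ elements. Its determinant then lies in level $n_F$.

If the shell $s$ is full, this determinant is the only state of its
level and has $L=0$. The states of the next level have a hole in shell
$s$ and a particle in shell $s+1$. The angular momenta in these two
shells differ by odd numbers and cannot couple to $L=0$. Hence
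$\Delta\ge2n_F+3$. Replacing $z^s$ by $x^{s+1}$ gives a stable set
with labels $(s+1,s)$, so level $n_F+1$ contains $L=2$. Multiplying
the lowest state by $\vec\nu\cdot Q\vec\nu$ gives $L=2$ in level
$n_F+2$. This proves the first line of (\ref{fermi}).

Suppose next that the shell is open. If $s=1$, then $N=3$ and $n_F=2$.
The polynomial $\vec\nu\cdot(\vec r_1\times\vec r_2)$ and the
determinant with rows $(1,\vec\nu\cdot\vec r_i,|\vec r_i|^2)$ give
$L=1$ in levels 2 and 3. From now on let $s\ge2$. If $j=1$, the lowest
level contains $L=s$. Replacing $z^{s-1}$ by $x^{s-1}y$ gives a stable
set one level higher, with labels $(2s-2,s)$, which also contains
$L=s$.

If $j\ge2$, we use the stable set $\Sigma_{j-1}\cup\{x^{s+1}\}$. It
lies one level above $\Sigma_j$ and has labels
$(p_{j-1}+s+1,\,q_{j-1})$. Observe that in a stable set, pairs of
monomials related by $x\leftrightarrow y$ cancel in $p$, and each
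monomial whose partner is missing contributes $a-b>0$. The same holds
for $q$ with $y\leftrightarrow z$, and for $p+q$ with
$x\leftrightarrow z$. Since $\Sigma_j$ contains $x^s$ but not $z^s$,
we get
\begin{equation}
2\le s\le p_j+q_j\le p_{j-1}+q_{j-1}+s .
\end{equation}
If $q_{j-1}\ge1$, both levels therefore contain $L=p_j+q_j$. If
$q_{j-1}=0$, then $\Sigma_{j-1}$ is symmetric under
$y\leftrightarrow z$, so the $j$th monomial is $x^ay^{s-a}$ with
$a<s$. This gives $q_j\ge1$, and it shows that $yz^{s-1}$ is missing
from $\Sigma_j$. The monomial $x^{s-1}y$ then has no partner under
$x\leftrightarrow z$, whence $p_j+q_j\ge2s-1\ge3$. Also $p_j\ge1$,
because under $x\leftrightarrow y$ either $x^s$ (if $a\ge1$) or
$xz^{s-1}$ (if $a=0$) has no partner. So the lowest level contains
both $L=2$ and $L=3$. The next level contains $(p,0)$ with $p\ge3$,
and hence one of these two values. This proves (\ref{fermi}).

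Let us finally return to the question raised in \cite{Gisin}, that of
what abstract information can do. On its own it cannot convey
chirality, but could it lower the cost? For a fixed supply of physical
carriers, extra rounds and classical messages do not improve the
alignment of frames \cite{CDP}. We fix only the mean cost. Alice and
Bob may exchange clusters of any sizes, in both directions, for any
finite number of rounds. They have quantum memories, and they may
exchange and share entangled abstract qubits for free. Let $E$ be the
sum of $\langle\hat n\rangle$ over all transmissions, averaged over
$g$. Put $\Delta=d$ if all clusters are allowed, and
$\Delta=3d-2\lfloor d/2\rfloor$ if each must consist of identical
bosons.

Let $\bar n(\lambda)$ be the lowest total level at which $\lambda$
occurs in any finite collection of allowed clusters. Joining two
collections shows that
\begin{equation}
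\bar n(\omega)\le\bar n(\lambda)+\bar n(\mu)\quad
\text{if }\omega\subset\lambda\otimes\mu .
\label{sub}
\end{equation}
Our lower bounds on the degree of a pseudoscalar hold for any number
of clusters, so $\bar n(\det)\ge\Delta$. By (\ref{sub}),
$\bar n(\lambda)+\bar n(\lambda')\ge\Delta$.

Purify the protocol, and describe each system in the frame of the party
who holds it. The global state is a function $\Psi(g)$ with values in
a Hilbert space $\mathcal K$, that is, a unit vector of
$L^2(O(d))\otimes\mathcal K$. The initial state, the local operations
and the exchanges of abstract qubits do not depend on $g$. By the
Peter--Weyl theorem, $L^2(O(d))$ is the orthogonal sum of the spaces
spanned by the matrix elements of each $\lambda$. Let $\Lambda$ be the
operator equal to $\bar n(\lambda)$ on each of these. Initially
$\langle\Lambda\rangle=0$, and the steps that do not depend on $g$
leave $\langle\Lambda\rangle$ unchanged.

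A transmission of clusters is the unitary map
$\Psi(g)\mapsto U(g^{\pm1})\Psi(g)$. On level $n$, the entries of
$U(g^{\pm1})$ are combinations of matrix elements of representations
$\mu$ with $\bar n(\mu)\le n$. Here we have used self-duality again.
By (\ref{sub}), the transmission maps the subspace
$\Lambda+\hat n\le m$ into the subspace $\Lambda\le m$, for every
integer $m\ge0$. Therefore
\begin{equation}
{\rm Prob}_{\rm after}(\Lambda>m)\le
{\rm Prob}_{\rm before}(\Lambda+\hat n>m).
\end{equation}
Summing over $m$, we see that $\langle\Lambda\rangle$ grows by at most
the cost of the transmission. At the end,
$\langle\Lambda\rangle\le E$.

Let $w_\lambda$ now denote the weight of the final state in the
Peter--Weyl component $\lambda$. The bias is
$\beta=\bra{\Psi}\det\otimes M\ket{\Psi}$, and multiplication by
$\det g$ exchanges the components $\lambda$ and $\lambda'$. So
(\ref{CS}) still holds. Put
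$\eta=\frac12\sum_\lambda\min(w_\lambda,w_{\lambda'})\le\frac12$. Then
\begin{equation}
E\ge\tfrac12\sum_\lambda\big[w_\lambda\bar n(\lambda)
+w_{\lambda'}\bar n(\lambda')\big]\ge\eta\Delta .
\end{equation}
Since $\sum_\lambda\max(w_\lambda,w_{\lambda'})=2-2\eta$, another use
of the Cauchy--Schwarz inequality gives
$\beta\le2\sqrt{\eta(1-\eta)}$. Consequently, {\it for
$0\le E\le\Delta/2$ every protocol has success probability}
\begin{equation}
P\le\frac12+\frac{\sqrt{E(\Delta-E)}}{\Delta}.
\label{trade}
\end{equation}
A single message attains this bound for every $g$. Alice sends two
clusters of $k+1$ particles in the state
$\sqrt{1-\eta}\,\ket{1}+\sqrt\eta\,\ket{F}$, where $\eta=E/\Delta$ and
$F$ is the two-copy pseudoscalar of degree $\Delta$ found above. Bob
uses $M=\ket{1}\bra{F}+\ket{F}\bra{1}$. At $E=0$, (\ref{trade}) is the
impossibility statement of \cite{Gisin} for abstract qubits. At the
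other end, it shows that certainty always costs at least $\Delta/2$.
In three dimensions this is $3/2$ in general, the cost of the gloves
of \cite{Gisin} in their lowest oscillator orbitals, and $7/2$ for
bosons, the cost of (\ref{three}).

In conclusion, a perfect glove needs no distinguished particle. In our
space three identical particles suffice, four suffice for a pure state
that singles out no direction, and neither number can be lowered
without spin. The statistics of the particles leave these thresholds
unchanged but determine the cost, through (\ref{main}) and
(\ref{fermi}). We have not found the least cost of fermionic gloves
for $d>3$, nor that of invariant fermionic gloves for $N>d+1$. For
bosons and distinguishable particles, (\ref{trade}) makes the
distinction drawn in \cite{Gisin} between physics and information
quantitative: each degree of confidence about handedness has an exact
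physical cost, which no amount of abstract communication reduces.

\end{document}
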